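\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Stable Kac polynomials along arbitrary root strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

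\begin{abstract}
We prove that the top coefficients of the Kac polynomials of $d+n\delta$ stabilize as $n\to\infty$, for every quiver and all dimension vectors $d$ and $\delta$. We express the limit through partition generating functions and the Kac polynomial of a contracted quiver, and we find the number of stable coefficients up to a bounded error. This removes the hypotheses from a stabilization theorem of Zveryk and determines when Zveryk's conjectural formula for the limit holds.
\end{abstract}

\maketitle

\section{Introduction}

The Kac polynomial $A_\tau(q)$ of a quiver $Q$ counts absolutely indecomposable representations of dimension $\tau$ over $\mathbb F_q$ \cite{Kac}. We are interested in its top coefficients, which for indivisible $\tau$ are the low-degree Betti numbers of a quiver variety \cite{CBVdB}. With $\langle\cdot,\cdot\rangle$ the Euler form and $(\cdot,\cdot)$ the Cartan form, put
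\[
B_\tau(q):=q^{1-\langle\tau,\tau\rangle}A_\tau(q^{-1}),\qquad
\phi_n(q):=\prod_{k=1}^n(1-q^k),\qquad p(q):=\prod_{k\ge1}(1-q^k)^{-1}.
\]

Let $\delta$ be an imaginary root with $(\delta,e_i)<0$ at every vertex of a quiver without loops. Zveryk \cite[Theorem 4.3]{Zve} proved that $B_{d+n\delta}$, for indivisible $d+n\delta$, converges to
\begin{equation}\label{eq:zveryk}
\frac{(1-q)\,p(q)^{|\supp\delta|}}{\prod_{j\notin\supp\delta}\phi_{d_j}(q)}.
\end{equation}
For $(\delta,e_i)\le0$, under further conditions on $d$ and $\supp\delta$, the same paper shows that a limit exists and conjectures that it is again \eqref{eq:zveryk} \cite[Theorem 5.2, Conjecture 5.3]{Zve}. The recent Kirwan surjectivity theorem of Davison and Hennecart \cite{DH}, which extends \cite{MN}, implies that \eqref{eq:zveryk} is an upper bound in that case; see also \cite{SV}. A different limit, in which the number of arrows grows, is studied in \cite{Hen,Yau}.

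In this paper we treat all $d$ and $\delta$, and we allow loops. The answer involves a new quiver. Take a nonempty set $S\subset Q_0$ and positive integers $d_j$ for $j\notin S$. Let $N$ be the set of vertices outside $S$ adjacent to $S$, and let $F:=Q_0\setminus(S\cup N)$. Consider the graph on $S\cup N$ formed by the arrows with at least one endpoint in $S$. We call its connected components \textbf{clusters} and write $c$ for their number. The \textbf{contracted quiver} $Q'$ is obtained as follows.
\begin{itemize}
\item Each cluster $K$ is collapsed to one vertex $\infty_K$, and all arrows with both endpoints in $K$ are deleted.
\item Each remaining arrow $i\to j$ is replaced by $\nu_i\nu_j$ parallel arrows, where $\nu_i=d_i$ for $i\in N$ and $\nu_i=1$ for $i\in F$.
\end{itemize}
Let $d'$ be the dimension vector of $Q'$ equal to $1$ at each $\infty_K$ and to $d_j$ at $j\in F$. Define
\begin{equation}\label{eq:L}
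L_{S,d}(q):=\frac{(1-q)^c\,p(q)^{|S|}}{\prod_{j\in N}\phi_{d_j}(q)}\;B^{Q'}_{d'}(q).
\end{equation}
Finally, for $i\in S$ set $\varepsilon_i:=\frac12$ if the component of $S$ containing $i$ is affine and its null root $\beta$ satisfies $(\beta,d)=-1$. Set $\varepsilon_i:=1$ otherwise. Our main result is the following.

\begin{theorem}\label{t:main}
Let $Q$ be a finite quiver and let $d,\delta$ be dimension vectors with $\delta\ne0$.
\begin{itemize}
\item[(i)] Every coefficient of $B_{d+n\delta}(q)$ is constant for sufficiently large $n$.
\item[(ii)] Suppose that $Q$ is connected and not affine, that $\supp(d+\delta)=Q_0$, and that $(\delta,e_i)\le0$ for all $i$. Then, with $S=\supp\delta$,
\[
\lim_{n\to\infty}B_{d+n\delta}(q)=L_{S,d}(q).
\]
\item[(iii)] If the limit in {\rm(ii)} is nonzero, the lowest degree in which it differs from $B_{d+n\delta}$ is
\[
n\cdot\min_{i\in S}\varepsilon_i\delta_i+O(1).
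\]
\end{itemize}
\end{theorem}

No indivisibility is assumed. The hypotheses of (ii) are a normalization: unless the sequence $B_{d+n\delta}$ is eventually constant, they can be achieved by reflections and by deleting vertices. We also obtain
\begin{itemize}
\item a uniform version for dimension vectors that do not lie on a ray (Theorem \ref{t:uniform});
\item a proof of \cite[Conjecture 5.3]{Zve} when $F=\varnothing$, and its failure when $F\ne\varnothing$ (Corollary \ref{c:conj});
\item the stable cohomology ring of the corresponding quiver varieties (Theorem \ref{t:ring});
\item the exact stable range and the first correction terms when $\delta$ is a root with all $(\delta,e_i)<0$ (Theorem \ref{t:exact});
\item the stable Betti numbers of Nakajima quiver varieties (Theorem \ref{t:nakajima}).
\end{itemize}

In Section 2, we collect the results we use. Like \cite{Zve}, we expand Hua's formula as a sum over decompositions of the dimension vector and look for large summands.

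In Section 3, we describe the decompositions that contribute in low degrees. Each of them has one dominant summand on every cluster.

In Section 4, we prove the uniform stabilization theorem. The main point is that removing the dominant summands produces Hua's formula for a disconnected quiver, so that almost all terms cancel.

In Section 5, we deduce parts (i) and (ii) of Theorem \ref{t:main} and discuss the conjecture.

In Section 6, we explain \eqref{eq:L} geometrically and show that the stable range is optimal. The upper bound in (iii) relies on the preprint \cite{DH}. Parts (i) and (ii), the lower bound in (iii), and Theorem \ref{t:exact} are independent of it.

In Section 7, we apply these results to Nakajima quiver varieties.

\section{Background on Kac polynomials and quiver varieties}

Let $Q=(Q_0,Q_1)$ be a finite quiver. Its \textbf{Euler form}, \textbf{Cartan form} and \textbf{Tits form} are
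\[
\langle u,v\rangle:=\sum_{i}u_iv_i-\sum_{i\to j}u_iv_j,\qquad (u,v):=\langle u,v\rangle+\langle v,u\rangle,\qquad \chi(v):=\langle v,v\rangle.
\]
We write $e_i$ for the coordinate vectors, $|v|:=\sum v_i$ and $\phi_v:=\prod\phi_{v_i}$. Vectors are compared entrywise. A set of vertices $E$ is identified with the full subquiver on it, and $v|_E$ is the restriction of $v$ to $E$, extended by zero. For real $R$, a congruence modulo $q^R$ means that the coefficients of $q^k$ agree for all $k<R$.

\subsection{Affine quivers}
A quiver is \textbf{affine} if its graph is an extended Dynkin diagram of type ADE, the one-loop quiver included. Its Tits form is positive semidefinite. The radical is generated by the \textbf{null root} $\beta$, whose entries lie between $1$ and $6$ and include a $1$. A connected quiver that is neither Dynkin nor affine is \textbf{wild}.

We use two standard facts \cite[Chapter 4]{Kac90}. First, a connected quiver that is not Dynkin contains an affine subquiver, not necessarily full. Second, if a connected quiver has a vector $x$ with positive entries and $(x,e_i)\ge0$ for all $i$, then either it is Dynkin, or it is affine and $x$ is a multiple of $\beta$.

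\subsection{Kac polynomials}
We set $B_\tau=0$ if $\tau\in\Z^{Q_0}$ is zero or has a negative entry. For a vertex $i$ without loops, let $s_i\tau:=\tau-(\tau,e_i)e_i$.

\begin{theorem}[\cite{Kac}]\label{t:kac}
The polynomial $A_\tau$ does not depend on the orientation. It is nonzero exactly when $\tau$ is a positive root, and then it is monic of degree $1-\chi(\tau)$. Moreover, $B_{s_i\tau}=B_\tau$ for $\tau\ne\pm e_i$.
\end{theorem}

A \textbf{multipartition} $\pi$ consists of a partition $\pi^i=(\pi^i_1\ge\pi^i_2\ge\cdots)$ for each $i\in Q_0$. Its \textbf{layers} are the dimension vectors $\pi_k:=(\pi^i_k)_{i\in Q_0}$. Put
\[
b_\pi:=\prod_{k\ge1}\phi_{\pi_k-\pi_{k+1}}(q),\qquad
P_Q:=\sum_\pi\frac{q^{\sum_k\chi(\pi_k)}}{b_\pi}\,X^{\sum_k\pi_k}.
\]
The following is Hua's formula, with partitions transposed and $q$ inverted.

\begin{theorem}[{\cite{Hua}; see also \cite[Section 1]{HLRV}}]\label{t:hua}
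We have
\[
\log P_Q=\sum_{\tau\ne0}\sum_{t\ge1}\frac{q^{t\chi(\tau)}B_\tau(q^t)}{t\,(1-q^t)}\,X^{t\tau}.
\]
\end{theorem}

The \textbf{defect} of a decomposition $\tau=u^1+\dots+u^s$ into dimension vectors is $\sum_a\chi(u^a)-\chi(\tau)$. A \textbf{configuration} $\Gamma$ of size $\tau$ is an ordered tuple of nonempty multipartitions whose layers add up to $\tau$. Let $D(\Gamma)$ be the defect of this decomposition into layers. If $\Gamma$ consists of $l$ multipartitions, let
\[
\wt(\Gamma):=\frac{(-1)^{l-1}}{l}\prod_{\pi\in\Gamma}b_\pi^{-1}\in\mathbb Q[[q]].
\]
Expanding the logarithm gives the finite sum
\begin{equation}\label{eq:Z}
Z^Q_\tau:=q^{-\chi(\tau)}\,[X^\tau]\log P_Q=\sum_{\Gamma\text{ of size }\tau}q^{D(\Gamma)}\wt(\Gamma),
\end{equation}
while Theorem \ref{t:hua} gives
\begin{equation}\label{eq:ZB}
Z^Q_\tau=\frac{B_\tau(q)}{1-q}+\sum_{t\mid\tau,\ t\ge2}q^{t\chi(\tau/t)-\chi(\tau)}\,\frac{B_{\tau/t}(q^t)}{t\,(1-q^t)}.
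\end{equation}
The exponent $t\chi(\tau/t)-\chi(\tau)$ is the defect of the decomposition of $\tau$ into $t$ equal summands.

\subsection{Quiver varieties and Kirwan surjectivity}\label{ss:varieties}
Let $\bar Q$ be the double quiver and $\mu_\tau:\Rep_\tau(\bar Q)\to\mathfrak{gl}_\tau$ the moment map. Let $\theta\in\Z^{Q_0}$ satisfy $\theta\cdot\tau=0$. A representation is \textbf{semistable} if $\theta\cdot\dim U\le0$ for all its subrepresentations $U$. We write $Y^\theta_\tau\subset\mu_\tau^{-1}(0)$ for the semistable locus and $\mc M^\theta_\tau(Q)$ for its GIT quotient by $\GL_\tau$.

We call $\theta$ \textbf{generic} if $\theta\cdot u\ne0$ for all $0\le u\le\tau$ not proportional to $\tau$. Such $\theta$ always exist. Cohomology has rational coefficients, and in Poincar\'e series $q$ has degree $2$.

If $\tau$ is indivisible and $\theta$ is generic, then $\GL_\tau/\Gm$ acts freely on $Y^\theta_\tau$, and $\mc M^\theta_\tau(Q)$ has no odd cohomology and has Poincar\'e polynomial $B_\tau(q)$. This is \cite[Theorem 1.1]{CBVdB}; for quivers with loops see \cite{Moz,DH}.

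\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.3]{DH}}]\label{t:DH}
Let $\tau\ne0$ be a dimension vector and let $\theta\cdot\tau=0$.
\begin{itemize}
\item[(i)] There is a graded $H^\bullet_{\GL_\tau}(Y_\tau^\theta)$-module with Poincar\'e series $B_\tau(q)/(1-q)$ that is generated over $H^\bullet_{\GL_\tau}(\mathrm{pt})$ by one element of degree $0$.
\item[(ii)] If $\tau$ is indivisible and $\theta$ is generic, then $H^\bullet_{\GL_\tau/\Gm}(\mathrm{pt})\to H^\bullet(\mc M^\theta_\tau(Q))$ is surjective.
\end{itemize}
\end{theorem}

The module in (i) is the affinized BPS cohomology, shifted so that the reduced virtual fundamental class has degree $0$. Its Poincar\'e series comes from results of Davison and Toda recalled in \cite{DH}.

\section{Decompositions of small defect}

In this section and the next, $Q$ is connected and not affine, $S\subset Q_0$ is nonempty, and $d$ is a dimension vector with support $Q_0\setminus S$. Constants depend only on $Q$, $S$ and $d$.

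\begin{definition}
A vector $\tau$ with positive integer entries is \textbf{adapted} if $\tau_j=d_j$ for $j\notin S$ and $(\tau,e_i)\le0$ for $i\in S$. For such $\tau$ we put
\[
m=m(\tau):=\min_{i\in S}\varepsilon_i\tau_i.
\]
\end{definition}

If a component $E$ of $S$ is Dynkin, the inequality $0\ge(\tau|_E,\tau)=2\chi(\tau|_E)+(\tau|_E,d)$ bounds $\tau|_E$, and hence bounds $m$. For the rest of this section we assume that no component of $S$ is Dynkin.

For an affine component $E$ with null root $\beta$, we fix a vertex $o\in E$ with $\beta_o=1$. The \textbf{level} of $E$ is $\ell:=-(\beta,d)=-(\beta,\tau)$. It is positive because $Q$ is connected and $E\ne Q$. On $E$ we have $\varepsilon_i=\min(1,\ell/2)$.

\begin{definition}
A dimension vector $w$ is \textbf{thin} if no affine subquiver of $Q$, full or not, has null root $\beta\le w$. A dimension vector $v\le\tau$ supported on $S$ is \textbf{small} if it is thin on every wild component of $S$ and satisfies $2v_o\le\tau_o$ on every affine component.
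\end{definition}

\begin{lemma}\label{l:thin}
There is a constant $h\ge0$ such that $\chi(w)\ge0$ and $\chi(w)\ge w_i-h$ for all thin $w$ and all $i$.
\end{lemma}

\begin{proof}
Suppose that $w$ is a minimal nonzero thin vector with $\chi(w)\le0$. Its support has no loops or multiple edges, so $|w|\ge3$. For $j\in\supp w$, minimality gives $1\le\chi(w-e_j)=\chi(w)-(w,e_j)+1$, that is, $(w,e_j)\le\chi(w)$. Multiplying by $w_j$ and summing, we get $2\chi(w)\le|w|\chi(w)$. Hence $\chi(w)=0$, and $(w,e_j)=0$ on $\supp w$. So $w$ is a multiple of a null root on each component of its support, a contradiction. This proves the first inequality.

If $w$ is thin, the set $T=\{j:w_j\ge6\}$ contains no affine subquiver, so $\chi$ is positive definite on $\Z^T$. There are finitely many choices of $T$ and of the entries of $w$ outside $T$. For each choice, $\chi(w)-w_i$ is a quadratic polynomial in $w|_T$ with positive definite leading part, so it is bounded below.
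\end{proof}

\begin{lemma}\label{l:null}
Let $E$ be a wild component of $S$ and let $\beta$ be the null root of an affine subquiver $T\subset E$. For every dimension vector $z$ of $Q$ there is $k\in E$ with
\[
-(\beta,z+\beta)\ge z_k+2\beta_k.
\]
\end{lemma}

\begin{proof}
Since $\beta$ lies in the radical for $T$, the left-hand side is the sum of the nonnegative numbers $\beta_i(z_j+\beta_j)+\beta_j(z_i+\beta_i)$ over the arrows $i\to j$ not in $T$. As $E$ is connected and $E\ne T$, one such arrow has endpoints $i,j\in E$ with $\beta_i\ge1$. If $\beta_j=0$, take $k=j$. Otherwise this arrow contributes at least $z_i+z_j+\beta_i+\beta_j$, and we take $k\in\{i,j\}$ with $\beta_k$ minimal.
\end{proof}

Let $w^1,\dots,w^s$ be dimension vectors supported on $S$, possibly zero, with sum $v$. We set
\begin{equation}\label{eq:Delta}
\Delta:=-(\tau,v)+\chi(v)+\sum_a\chi(w^a),\qquad g_i:=\tau_i-v_i-\max_aw^a_i\quad(i\in S).
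\end{equation}
If $v\le\tau$, then $\Delta$ is the defect of the decomposition $\tau=(\tau-v)+\sum w^a$.

\begin{lemma}\label{l:estimate}
There is a constant $C_1\ge0$ such that the following holds for every adapted $\tau$ with $m\ge C_1$.
\begin{itemize}
\item[(i)] If $v$ is small, then $\Delta\ge0$ and $\Delta+g_i\ge m-C_1$ for all $i\in S$.
\item[(ii)] If $v$ is not small and $g_i\ge0$ for all $i\in S$, then $\Delta\ge m-C_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The quantity $\Delta$ is a sum of contributions from the components of $S$, and both conclusions imply $\Delta\ge0$. It is therefore enough to treat the case where all $w^a$ are supported on one component $E$ and $i\in E$.

\emph{Suppose that $E$ is affine.} Write $x|_E=x_o\beta+\bar x$ for any vector $x$. Then $\chi(x|_E)=\chi(\bar x)$ is positive definite in $\bar x$. The numbers $(\tau,e_j)$ for $j\in E$ are nonpositive and satisfy $\sum_j\beta_j(\tau,e_j)=-\ell$, so they are bounded. Since $(\bar\tau,e_j)=(\tau,e_j)-(d,e_j)$, the vector $\bar\tau$ is bounded too.

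For (i), let $w$ be one of the $w^a$ with the largest $i$-th entry. Then
\[
\Delta+g_i\ge\ell v_o+\beta_i(\tau_o-v_o-w_o)+\big[\bar\tau_i+\chi(\bar v)-(\tau,\bar v)-\bar v_i+\chi(\bar w)-\bar w_i\big].
\]
The bracket is bounded below by a constant. Since $w_o\le v_o\le\tau_o/2$, the first two terms add up to at least
\[
\ell v_o+\tau_o-2v_o\ge\min(1,\ell/2)\,\tau_o\ge m.
\]
In (ii) we have $v\le\tau$, so $2v_o>\tau_o$ and $\ell v_o\ge m$. The claim follows from $\Delta\ge\ell v_o+\chi(\bar v)-(\tau,\bar v)$.

\emph{Suppose that $E$ is wild.} We show that $C_1=2h$ works. In (i), the vector $v$ and all the $w^a$ are thin, and $-(\tau,v)\ge0$. Lemma \ref{l:thin} gives $\Delta\ge0$ and $\Delta+g_i\ge\tau_i-2h$.

For (ii), put $\Phi(v):=\chi(\tau-v)-\chi(\tau)=-(\tau,v)+\chi(v)$. We first prove by induction on $|v|$ that
\begin{equation}\label{eq:Phi}
\Phi(v)\ge m-h\quad\text{if $0\le v\le\tau$ is supported on $E$ and is not thin.}
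\end{equation}
Choose a null root $\beta\le v$ and put $v'=v-\beta$. By Lemma \ref{l:null}, for some $k\in E$,
\[
\Phi(v)-\Phi(v')=-\tfrac12\big(\beta,2(\tau-v)+\beta\big)\ge\tau_k-v'_k\ge0.
\]
If $v'$ is not thin, the induction hypothesis applies. If it is thin, then $\Phi(v)\ge\chi(v')-v'_k+\tau_k\ge m-h$. This proves \eqref{eq:Phi}.

We now prove (ii), again by induction on $|v|$. At each vertex, reorder the entries of $w^1,\dots,w^s$ decreasingly. This preserves $v$ and the $g_i$, and by the rearrangement inequality it does not increase $\Delta$. So we may assume that $w^1\ge\dots\ge w^s$. If $w^1$ is thin, then so are all the $w^a$, and $\Delta\ge\Phi(v)\ge m-h$.

Otherwise, choose a null root $\beta\le w^1$ and replace $w^1$ by $w^1-\beta$. The new quantities $\Delta'$ and $g'_k$ satisfy $0\le g_k\le g'_k\le g_k+2\beta_k$. Apply Lemma \ref{l:null} to $z=\tau-v-w^1$, whose entries on $E$ are the $g_k$. For some $k\in E$ we get
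\[
\Delta=\Delta'-(\beta,z+\beta)\ge\Delta'+g'_k.
\]
The right-hand side is at least $m-2h$, by (i) if $v-\beta$ is thin and by induction if it is not.
\end{proof}

From now on, put $C_0:=\sum_jd_j^2$, $C:=C_0+C_1$ and $R:=m(\tau)-C$.

\begin{proposition}\label{p:leader}
Let $\tau$ be adapted with $R>0$, and let $\tau=u^1+\dots+u^s$ have defect $D<R$. Then for each cluster $K$ there is an index $a$ such that
\begin{equation}\label{eq:leader}
u^a_i>u^b_i\quad(i\in K\cap S,\ b\ne a),\qquad u^a_j=d_j\quad(j\in K\cap N).
\end{equation}
Moreover, the vector $v$ on $S$ given by $v_i=\tau_i-\max_bu^b_i$ is small.
\end{proposition}

\begin{proof}
Adding a zero summand, we may assume $s\ge2$. Consider the sequences $x_i:=(u^1_i,\dots,u^s_i)$. Let $x_i^*$ be the decreasing rearrangement of $x_i$ for $i\in S$, and let $x_j^*:=(d_j,0,\dots,0)$ for $j\notin S$. The sequences $x^*_i$ define a decomposition $\tau=(\tau-v)+w^1+\dots+w^{s-1}$ with the $w^a$ supported on $S$. Take $\Delta$ and $g_i$ from \eqref{eq:Delta}. Then $g_i\ge0$ is the difference between the two largest entries of $x_i$. Comparing the two defects, we get
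\[
D\ge\Delta-C_0+\sum_{j\to k}\gamma_{jk},\qquad\text{where }\gamma_{jk}:=x_j^*\cdot x_k^*-x_j\cdot x_k.
\]
We have $\gamma_{jk}\ge0$. This is the rearrangement inequality if $j,k\in S$, and it is immediate otherwise.

For $i\in S$, let $a(i)$ be the position of a largest entry of $x_i$. Lowering this entry by $g_i$ lowers the first entry of $x_i^*$ by $g_i$. The same inequality, applied to the lowered sequence and $x_j$, gives
\begin{equation}\label{eq:gain}
\gamma_{ij}\ge g_i\big((x_j^*)_1-u_j^{a(i)}\big)\qquad(j\ne i).
\end{equation}

Since $\Delta\le D+C_0<m-C_1$, Lemma \ref{l:estimate}(ii) shows that $v$ is small. Part (i) of that lemma then gives $R>D\ge R-g_i+\sum\gamma_{jk}$. Thus $g_i>\sum\gamma_{jk}\ge0$ for every $i\in S$. In particular $a(i)$ is unique, and \eqref{eq:gain} forces $u^{a(i)}_j=(x^*_j)_1$ for every neighbour $j$ of $i$. For $j\in S$ this says that $a(j)=a(i)$. For $j\in N$ it says that $u_j^{a(i)}=d_j$, which at most one summand can satisfy. Hence $a(i)$ depends only on the cluster of $i$.
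\end{proof}

\section{Uniform stabilization}

\begin{theorem}\label{t:uniform}
There is a constant $C=C(Q,S,d)\ge0$ such that, for every adapted $\tau$,
\[
B_\tau(q)\equiv L_{S,d}(q)\pmod{q^{m(\tau)-C}}.
\]
\end{theorem}

\begin{proof}
If $S$ has a Dynkin component, then $m$ is bounded and the statement is empty for large $C$. Otherwise take $C$ and $R$ as in Section 3. We may assume $R>0$. By Proposition \ref{p:leader}, a decomposition into $t\ge2$ equal summands has defect at least $R$. So \eqref{eq:ZB} gives
\begin{equation}\label{eq:step0}
B_\tau\equiv(1-q)Z^Q_\tau\pmod{q^R}.
\end{equation}
We compare $Z^Q_\tau$ with Hua's formula for the disjoint union $\tilde Q:=Q'\sqcup S$.

\emph{Step 1: contracting a configuration.} Call a configuration $\Gamma$ of size $\tau$ \textbf{concentrated} if, for each cluster $K$, one of its layers satisfies \eqref{eq:leader}. This layer is necessarily the first layer of some multipartition $\pi$ in $\Gamma$. For each $K$, delete the first part of $\pi^i$ for all $i\in K$. At the new vertex $\infty_K$, place the partition $(1)$ in $\pi$ and the empty partition in the other multipartitions.

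Nothing remains at the vertices of $N$. We thus obtain a configuration $\tilde\Gamma$ for $\tilde Q$ with the same number of multipartitions. Its size is $(d',v)$, where $\tau_i-v_i$ is the part deleted at $i\in S$.

For any configuration of $\tilde Q$ of size $(d',v)$, let the $w^a$ be the restrictions of its layers to $S$, and define $\Delta$ and $g_i$ by \eqref{eq:Delta}. The map $\Gamma\mapsto\tilde\Gamma$ is a bijection from the concentrated configurations onto the configurations of size $(d',v)$, with $v$ arbitrary, for which all $g_i>0$. Its inverse inserts the parts $\tau_i-v_i$ $(i\in K\cap S)$ and $d_j$ $(j\in K\cap N)$ into the multipartition that is nonempty at $\infty_K$.

\emph{Step 2: defects.} We claim that
\begin{equation}\label{eq:defects}
D(\Gamma)=D(\tilde\Gamma)-(v,\tau-v).
\end{equation}
For a multipartition $\pi$ we have
\[
\sum_k\chi(\pi_k)=\sum_i\sum_k(\pi^i_k)^2-\sum_{i\to j}\sum_k\pi^i_k\pi^j_k.
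\]
An arrow whose endpoints do not lie in one cluster has no endpoint in $S$, and it contributes the same amount as its $\nu_i\nu_j$ copies in $Q'$. The vertices and arrows inside a cluster $K$ lose the terms with $k=1$ in one multipartition. These terms add up to $\chi((\tau-v)|_K)$, while $\infty_K$ contributes $1$. So the sum of the Tits forms of all layers drops by $\sum_K\big(\chi((\tau-v)|_K)-1\big)$.

For the configuration with a single layer, this reads $\chi(\tau)-\chi_{Q'}(d')=\sum_K(\chi(\tau|_K)-1)$. Subtracting, we find
\[
D(\Gamma)-D(\tilde\Gamma)-\chi(v)=\sum_K\big(\chi((\tau-v)|_K)-\chi(\tau|_K)\big)=-(\tau,v)+\chi(v).
\]
The last equality holds because all neighbours of $K\cap S$ lie in $K$. This proves \eqref{eq:defects}.

\emph{Step 3: the terms of degree less than $R$.} Let $\tilde\Gamma$ be any configuration of size $(d',v)$ with $v$ small. Restricting its layers to $Q'$ gives a decomposition of $d'$. Its defect $D'$ is at least $-C_0$, since only the vertices of $F$ can contribute negatively. We have $D(\tilde\Gamma)-(v,\tau-v)=D'+\Delta$, so Lemma \ref{l:estimate}(i) yields
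\begin{equation}\label{eq:gap}
D(\tilde\Gamma)-(v,\tau-v)+g_i\ge R\qquad(i\in S).
\end{equation}
In particular, all $g_i$ are positive if $D(\tilde\Gamma)-(v,\tau-v)<R$. On the other hand, by Proposition \ref{p:leader}, every $\Gamma$ with $D(\Gamma)<R$ is concentrated and has small $v$. Hence Step 1 restricts to a bijection
\[
\{\Gamma:\ D(\Gamma)<R\}\longrightarrow\bigsqcup_{v\text{ small}}\{\tilde\Gamma\text{ of size }(d',v):\ D(\tilde\Gamma)-(v,\tau-v)<R\}.
\]

\emph{Step 4: weights and cancellation.} By construction,
\[
\wt(\Gamma)=\wt(\tilde\Gamma)\cdot\frac{(1-q)^c}{\prod_{j\in N}\phi_{d_j}\prod_{i\in S}\phi_{k_i}},
\]
where $k_i\ge g_i$ is the difference between the part deleted at $i$ and the next part of the same partition. We have $\phi_k^{-1}\equiv p(q)$ modulo $q^{k+1}$. By \eqref{eq:gap}, replacing each $\phi_{k_i}^{-1}$ by $p(q)$ does not change $q^{D(\Gamma)}\wt(\Gamma)$ modulo $q^R$. Using \eqref{eq:Z} for both quivers, we obtain
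\[
Z^Q_\tau\equiv\frac{(1-q)^c\,p(q)^{|S|}}{\prod_{j\in N}\phi_{d_j}}\sum_{v\text{ small}}q^{-(v,\tau-v)}Z^{\tilde Q}_{(d',v)}\pmod{q^R}.
\]
Now $\log P_{\tilde Q}=\log P_{Q'}+\log P_S$, and the two summands involve disjoint sets of variables. As $d'\ne0$, every term with $v\ne0$ vanishes. The vector $d'$ has an entry $1$, so by \eqref{eq:ZB} the term with $v=0$ equals $B^{Q'}_{d'}/(1-q)$. Together with \eqref{eq:step0}, this proves the theorem.
\end{proof}

\begin{example}
Let $Q$ be wild and $S=Q_0$. The proof gives $C=2h$. Thus every $\tau$ with positive entries and $(\tau,e_i)\le0$ for all $i$ satisfies
\[
B_\tau(q)\equiv(1-q)\,p(q)^{|Q_0|}\pmod{q^{\min_i\tau_i-2h}}.
\]
If $Q$ has no full subquiver of type $D_4$, we can take $h=0$. Indeed, the support of a thin vector $w$ is then a disjoint union of paths. On a path, with zeros appended at both ends, $\chi(w)=\frac12\sum_k(w_k-w_{k+1})^2\ge\max_kw_k$.
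\end{example}

\section{Stabilization along arbitrary root strings}

It remains to move a root string into the set of adapted vectors. We do this by reflections, so we allow $d$ to have negative entries. By Theorem \ref{t:kac}, replacing $(d,\delta)$ by $(s_id,s_i\delta)$ does not change $B_{d+n\delta}$ for large $n$.

\begin{lemma}\label{l:reflect}
Let $Q$ be connected and not affine. Let $\delta\ne0$ be a dimension vector with support $S$ and with $(\delta,e_i)\le0$ for all $i$. Let $d\in\Z^{Q_0}$ be positive outside $S$. Then, after finitely many reflections that fix $\delta$ and the entries of $d$ outside $S$, the vector $d+n\delta$ is adapted for all large $n$.
\end{lemma}

\begin{proof}
Let $S_0:=\{i\in S:(\delta,e_i)=0\}$. We need to arrange that $(d,e_i)\le0$ for $i\in S_0$. If $(d,e_i)>0$ for such an $i$, then $(d+n\delta,e_i)>0$. Since $d+n\delta\ge0$ for large $n$, there is no loop at $i$, and we replace $d$ by $s_id$.

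Repeating this produces vectors $d-v$, where $v\ge0$ is supported on $S_0$ and $|v|$ strictly increases. Reflections preserve $\chi$, so $\chi(v)-(d,v)=0$. The process therefore stops, provided that $\chi(v)-(d,v)\to+\infty$ as $|v|\to\infty$ for $v\ge0$ supported on any one component $E$ of $S_0$.

For $i\in E$ we have $(\delta|_E,e_i)=-(\delta-\delta|_E,e_i)\ge0$. So either $E$ is Dynkin, and the claim is clear, or $E$ is affine and all these numbers vanish. In the second case $E$ is a component of $S$, of level $\ell\ge1$. In the notation of the proof of Lemma \ref{l:estimate}, we have $\chi(v)-(d,v)=\ell v_o+\chi(\bar v)-(d,\bar v)$, which tends to $+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(i)} and {\rm(ii)}]
In the situation of Lemma \ref{l:reflect}, we may assume that $d+n\delta$ is adapted for large $n$. Then
\begin{equation}\label{eq:slope}
m(d+n\delta)=n\min_{i\in S}\varepsilon_i\delta_i+O(1),
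\end{equation}
and Theorem \ref{t:uniform} shows that $B_{d+n\delta}$ converges to $L_{S,d}$. This proves (ii).

For (i), suppose that $\delta\ge0$ and $(\delta,e_i)>0$. Then $i$ has no loop, and applying $s_i$ to $d$ and $\delta$ lowers $|\delta|$. After finitely many steps, either $\delta$ has a negative entry, or $\delta\ge0$ and $(\delta,e_i)\le0$ for all $i$. If $\delta$ has a negative entry, or if $d$ has one outside $\supp\delta$, then $B_{d+n\delta}=0$ for large $n$. Otherwise we delete the vertices with $d_j=\delta_j=0$.

If the remaining quiver is disconnected, then again $B_{d+n\delta}=0$ for large $n$. If it is affine, then $\delta$ is a multiple of the null root. By the classification of representations of affine quivers, $B_{d+n\delta}$ is then eventually $1+(|Q_0|-1)q$, $1$ or $0$, according as $\chi(d)$ is $0$, $1$ or larger. In all other cases we are in the situation of Lemma \ref{l:reflect}.
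\end{proof}

\begin{corollary}\label{c:conj}
In the setting of Theorem \ref{t:main}{\rm(ii)}, the limit equals \eqref{eq:zveryk} if and only if $c=1$ and $F=\varnothing$.
\end{corollary}

\begin{proof}
The ratio of \eqref{eq:L} to \eqref{eq:zveryk} is the polynomial $(1-q)^{c-1}B^{Q'}_{d'}\prod_{j\in F}\phi_{d_j}$. It vanishes at $q=1$ unless $c=1$ and $F=\varnothing$. In that case $Q'$ is one vertex without arrows, and the ratio is $1$.
\end{proof}

The hypotheses of \cite[Conjecture 5.3]{Zve} are that $(\delta,e_i)\le0$ and $(d,e_i)<0$ for all $i$, together with a distance condition on the components of $\supp\delta$. They exclude affine quivers and force $c=1$. So, for connected $Q$ with $\supp(d+\delta)=Q_0$, the conjecture holds exactly when every vertex lies in $\supp\delta$ or is adjacent to it. This is always so for the three-vertex quiver on which it was tested in \cite{Zve}.

\begin{example}
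Let $Q$ be the quiver $1\rightleftarrows2\rightleftarrows3\rightleftarrows4$, with $\delta=(1,1,0,0)$ and $d=(1,2,2,1)$. Then $\supp\delta$ is connected, $(\delta,e_i)\le0$ and $(d,e_i)=-2$ for all $i$, and every $d+n\delta$ is indivisible. Here $N=\{3\}$ and $F=\{4\}$. The quiver $Q'$ has two vertices joined by four arrows, and $d'=(1,1)$. Thus $B^{Q'}_{d'}=1+q+q^2+q^3$, and
\[
\lim_{n\to\infty}B_{d+n\delta}=(1-q^4)\,\frac{p(q)^2}{(1-q)(1-q^2)}.
\]
The conjectured series lacks the factor $1-q^4$.
\end{example}

\section{Sharpness of the stable range}

\subsection{The stable cohomology ring}
We return to the setting of Theorem \ref{t:uniform}. Let $\tau$ be adapted and let $\theta$ be generic for $\tau$. Embed $\GL_{d'}$ in $G:=\GL_\tau$ by letting the factor at $\infty_K$ act by the same scalar at all vertices of $K$. It is a normal subgroup, with quotient $\bar G:=\prod_K(\GL_{\tau|_K}/\Gm)$. Let $\theta'$ be the restriction of the character $\theta$ to $\GL_{d'}$, and put
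\[
L_\tau:=\frac{(1-q)^c}{\prod_{i\in S\cup N}\phi_{\tau_i}}\,B^{Q'}_{d'}.
\]
We write $x\preceq y$ if $(y-x)/(1-q)$ has nonnegative coefficients.

\begin{theorem}\label{t:ring}
We have $B_\tau\preceq L_\tau$. If $\tau$ is indivisible, there is a surjective ring homomorphism
\[
H^\bullet_{\bar G}\big(\mc M^{\theta'}_{d'}(Q')\big)\longrightarrow H^\bullet\big(\mc M^\theta_\tau(Q)\big),
\]
which is an isomorphism in degrees less than $2(m(\tau)-C)$.
\end{theorem}

\begin{proof}
Forget the arrows inside the clusters, and split the remaining matrices using the standard bases of $\C^{d_j}$ for $j\in N$. This is a version of the Crawley-Boevey trick \cite{CB01}. It defines a $G$-equivariant projection $\Rep_\tau(\bar Q)\to\Rep_{d'}(\overline{Q'})$. The group $\GL_{d'}$ acts trivially on the forgotten arrows, so the projection takes $\mu_\tau^{-1}(0)$ to $\mu_{d'}^{-1}(0)$.

A vector $0\le u'\le d'$ lifts to a vector $u$ that equals $u'_{\infty_K}\tau|_K$ on each cluster $K$ and agrees with $u'$ on $F$. We have $\theta\cdot u=\theta'\cdot u'$, and $u$ is proportional to $\tau$ only if $u'=0$ or $u'=d'$. Hence $\theta'$ is generic. Likewise, a subrepresentation of dimension $u'$ of the image of a point $x$ lifts to a subrepresentation of $x$ of dimension $u$. So the projection preserves semistability, and we get a $G$-equivariant map $Y^\theta_\tau\to Y^{\theta'}_{d'}$.

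Since $d'$ is indivisible, $H^\bullet_{G/\Gm}(Y^{\theta'}_{d'})=H^\bullet_{\bar G}(\mc M^{\theta'}_{d'}(Q'))$. Neither $\mc M^{\theta'}_{d'}(Q')$ nor the classifying space of the connected group $\bar G$ has odd cohomology. The Serre spectral sequence therefore degenerates, and this ring has Poincar\'e series $L_\tau$. In the same way, $H^\bullet_G(Y^{\theta'}_{d'})$ has Poincar\'e series $L_\tau/(1-q)$.

The map $H^\bullet_G(\mathrm{pt})\to H^\bullet_G(Y^\theta_\tau)$ factors through $H^\bullet_G(Y^{\theta'}_{d'})$. So the module of Theorem \ref{t:DH}(i) is cyclic over the latter ring, which gives $B_\tau\preceq L_\tau$. For indivisible $\tau$, the same factorization for $G/\Gm$ and Theorem \ref{t:DH}(ii) give the surjection. By Theorem \ref{t:uniform}, $B_\tau\equiv L_{S,d}\equiv L_\tau$ modulo $q^{m-C}$, so it is an isomorphism in the stated degrees.
\end{proof}

\begin{corollary}\label{c:sharp}
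Let $\tau$ be adapted and $L_{S,d}\ne0$. The lowest degree in which $B_\tau$ and $L_{S,d}$ differ lies between $m(\tau)-C$ and $m(\tau)+1$.
\end{corollary}

\begin{proof}
The lower bound is Theorem \ref{t:uniform}. For the upper bound, it suffices to show that $B_\tau+q^{\lfloor m\rfloor+1}\preceq L_{S,d}$. The series $L_\tau$ has nonnegative coefficients and constant term $1$, and
\[
L_{S,d}=L_\tau\prod_{i\in S}\prod_{k>\tau_i}(1-q^k)^{-1}.
\]
By Theorem \ref{t:ring}, $B_\tau+q^{\tau_i+1}\preceq L_{S,d}$ for all $i\in S$. This settles the case where the minimum defining $m$ is attained at a vertex with $\varepsilon_i=1$.

Otherwise it is attained on an affine component $E$ of level one. Such a component is joined to the rest of $Q$ by a single arrow. Its endpoints are a vertex of $E$ where $\beta$ equals $1$, which we take as $o$, and a vertex $j$ with $d_j=1$. As the level is one, there is $o'\in E$ with $\beta_{o'}=1$ such that $(\tau,e_{o'})=-1$ and $(\tau,e_i)=0$ for the other $i\in E$. If $o'\ne o$, then $-\bar\tau$ would be a minuscule fundamental weight of the Dynkin diagram $E\setminus\{o\}$ lying in the root lattice, which is impossible. So $o'=o$ and $\bar\tau=0$. Thus $\tau|_E=k\beta$ for some $k$, and $m=k/2$.

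The quiver $Q$ is the union of $E$ with this arrow and of the subquiver $Q_0\setminus E$. These two pieces meet only in the vertex $j$, of dimension one. A representation is determined up to isomorphism by its two restrictions, and it is absolutely indecomposable if and only if both are. Hence
\[
B_\tau=\eta_kB^-,\qquad B_{\tau+2\beta}=\eta_{k+2}B^-,
\]
where $B^-$ belongs to the second piece and $\eta_k:=B_{(k\beta,1)}$ to the first. The polynomial $B^-$ has nonnegative coefficients. It is nonzero because $B_{\tau+t\beta}=\eta_{k+t}B^-$ for all $t\ge0$ and we may assume $B_\tau\ne0$: if $B_\tau=0$, the two series already differ in degree $0$. So $B^-$ has constant term $1$.

By \cite[Theorem 43]{Kuz}, $\eta_k$ is the Poincar\'e polynomial of the Hilbert scheme of $k$ points on the minimal resolution of the Kleinian singularity attached to $E$. For the one-loop quiver the surface is $\C^2$. G\"ottsche's formula \cite[Theorem 6.1]{Nak} gives
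\[
\sum_{k\ge0}\eta_kz^k=\prod_{t\ge1}(1-q^{t-1}z^t)^{-1}(1-q^tz^t)^{-(|E|-1)}.
\]
After multiplication by $1-z$, this series has nonnegative coefficients and contains every monomial $q^az^{2a}$. Take $a=\lfloor k/2\rfloor+1$, so that $k<2a\le k+2$. Then $\eta_{k+2}-\eta_k-q^a$ has nonnegative coefficients. Since $\tau+2\beta$ is adapted, we conclude that $B_\tau+q^a\preceq B_{\tau+2\beta}\preceq L_{S,d}$.
\end{proof}

Theorem \ref{t:main}(iii) now follows from Corollary \ref{c:sharp}, Lemma \ref{l:reflect} and \eqref{eq:slope}. We note that affine pieces of level one also form an exceptional case in \cite[Theorem 8.1]{CB01}.

\subsection{The first correction terms}
When all the inequalities on $\delta$ are strict, as in the main theorem of \cite{Zve}, we can find the stable range exactly.

\begin{theorem}\label{t:exact}
Suppose that $S=\supp\delta$ is connected, that $\supp(d+\delta)=Q_0$, and that $(\delta,e_i)<0$ for all $i$. Put $\tau=d+n\delta$ and
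\[
r_j:=\tau_j-1-(e_j,\tau-e_j),\qquad r:=\min_{j\in Q_0}r_j.
\]
There is a constant $C'$ such that, for all large $n$,
\[
B_\tau(q)\equiv\frac1{\phi_\tau(q)}\Big(1-q-\sum_{j\in Q_0}q^{r_j}(1-q^{\tau_j})\Big)\pmod{q^{r+n-C'}}.
\]
In particular, for large $n$, the lowest degree in which $B_\tau$ differs from \eqref{eq:zveryk} is $\min\big(r,\,1+\min_{i\in S}\tau_i\big)$.
\end{theorem}

\begin{proof}
We have $r=\rho n+O(1)$ with $\rho:=\min_j(\delta_j-(\delta,e_j))$. For a decomposition $\tau=\sum_au^a$ of defect $D$, put $y_i:=(u^a_i/\tau_i)_a$. Expanding the squares, as in \cite[Lemma 3.2]{Zve}, gives
\[
2D=-\sum_i\tau_i(\tau,e_i)\big(1-\|y_i\|^2\big)+\sum_{i\to j}\tau_i\tau_j\|y_i-y_j\|^2.
\]
For large $n$, every term on the right is nonnegative. Suppose that $D\le(\rho+1)n$. For $i\in S$ we get $1-\max_ay^a_i\le1-\|y_i\|^2=O(1/n)$, so some summand has $i$-th entry $\tau_i-O(1)$. Adjacent vertices of $S$ select the same summand, since otherwise the second sum would have order $n^2$. Hence there is a constant $M\ge1$ such that some summand equals $\tau-v$ with $|v|\le M$.

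For large $n$, a configuration has at most one such layer, and this layer is the first of its multipartition. Let $Z_{\tau,v}$ be the part of the sum \eqref{eq:Z} over the configurations having the layer $\tau-v$. By \eqref{eq:ZB},
\[
\frac{B_\tau}{1-q}\equiv\sum_{0\le v\le\tau,\ |v|\le M}Z_{\tau,v}\pmod{q^{(\rho+1)n}}.
\]
Let $P^u$ be obtained from $P_Q$ by multiplying the term of $\pi$ by $\phi_{u-\pi_1}^{-1}$ if $\pi_1\le u$, and by $0$ otherwise. The distinguished layer can lie in any of the $l$ multipartitions, and $\sum_{l\ge1}(-1)^{l-1}(P_Q-1)^{l-1}=1/P_Q$. As in the formulas of \cite{Hau,Moz}, we arrive at a quotient:
\[
Z_{\tau,v}=q^{-(\tau,v)+\chi(v)}\,[X^v]\big(P^{\tau-v}/P_Q\big).
\]
This gives $Z_{\tau,0}=1/\phi_\tau$ and
\[
Z_{\tau,e_j}=\frac{q^{-(e_j,\tau-e_j)}}{1-q}\cdot\frac{(1-q^{\tau_j-1})-1}{\phi_{\tau-e_j}}=-\frac{q^{r_j}(1-q^{\tau_j})}{(1-q)\,\phi_\tau}.
\]

Now let $|v|\ge2$. We may replace $P^{\tau-v}$ by $P^{\tau-v}-P_Q/\phi_\tau$ without changing $Z_{\tau,v}$. In this difference, the coefficient of $X^{v'}$ for $v'\le v$ has $q$-order at least $\min_{j\in\supp v}\tau_j-O(1)$. So the order of $Z_{\tau,v}$ is at least
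\[
n\Big(-(\delta,v)+\min_{j\in\supp v}\delta_j\Big)-O(1)\ge(\rho+1)n-O(1).
\]
This proves the congruence.

Finally, $(1-q)/\phi_\tau-B_\tau$ has order $r$, and the difference between \eqref{eq:zveryk} and $(1-q)/\phi_\tau$ has order $1+\min_{i\in S}\tau_i$. Both have positive lowest coefficient, so their lowest terms cannot cancel in the sum.
\end{proof}

\begin{example}
For the quiver with one vertex and $g\ge2$ loops, every dimension $n\ge2$ is divisible. The polynomials $B_n$ converge to $(1-q)p(q)$. For large $n$, the polynomial $B_n$ first differs from this limit in degree $n+1$, and it first differs from $(1-q)/\phi_n$ in degree $(2g-1)(n-1)$.
\end{example}

\section{Stable Betti numbers of Nakajima quiver varieties}

For a framing $w\ne0$, let $Q_w$ be obtained from $Q$ by adding one vertex, joined to each $i\in Q_0$ by $w_i$ arrows. By \cite[pp.~261--262]{CB01}, the Nakajima quiver variety $\mc M(\tau,w)$ with generic stability is $\mc M^\theta_{(\tau,1)}(Q_w)$. The next theorem replaces the upper bound of \cite[Theorem 6.1(i)]{Zve} by an exact value.

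\begin{theorem}\label{t:nakajima}
Let $Q$ be connected, let $\delta\ne0$ satisfy $(\delta,e_i)\le0$ for all $i$, and let $\supp(d+\delta)=Q_0$. Put $S=\supp\delta$. The Poincar\'e polynomials of $\mc M(d+n\delta,w)$ converge to the series $L_{S,(d,1)}$ of the quiver $Q_w$. If $Q_0$ is a single cluster, this series equals
\[
\frac{p(q)^{|S|}}{\prod_{j\in Q_0\setminus S}\phi_{d_j}(q)}\cdot
\begin{cases}1,& w\cdot\delta>0,\\ 1-q^{w\cdot d},& w\cdot\delta=0.\end{cases}
\]
\end{theorem}

\begin{proof}
By Subsection \ref{ss:varieties}, the Poincar\'e polynomial is $B^{Q_w}_{(d+n\delta,1)}$. The quiver $Q_w$ is connected. It is not affine, because $\chi(\delta)\le0$ and $\delta$ vanishes at the new vertex. So Theorem \ref{t:main}(ii) applies to $(d,1)$ and $(\delta,0)$.

Suppose that $Q_0$ is a single cluster. If $w\cdot\delta>0$, the new vertex lies in $N$, and its factor $\phi_1$ cancels $1-q$. If $w\cdot\delta=0$, it lies in $F$. The contracted quiver then has two vertices joined by $w\cdot d$ arrows, and $B_{(1,1)}=(1-q^{w\cdot d})/(1-q)$.
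\end{proof}

\begin{example}
Let $Q$ be affine with null root $\beta$. For every $d$ and every $w\ne0$, the Poincar\'e polynomials of $\mc M(d+n\beta,w)$ converge to $p(q)^{|Q_0|}$. By Theorem \ref{t:main}(iii), they first differ from the limit in degree $n+O(1)$ if $w\cdot\beta\ge2$. In the Hilbert scheme case $w\cdot\beta=1$, they first differ in degree $n/2+O(1)$.
\end{example}

\end{document}
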